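\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[plainpages]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theo}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\MUb}{\overline{MU}}
\DeclareMathOperator{\tc}{{\sf TC}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
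\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Collision-free motion in projective spaces]
{Lusternik--Schnirelmann category and collision-free motion in complex projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Lusternik--Schnirelmann category and the topological complexity of the configuration space $F(X,n)$ count the continuous rules needed to move $n$ ordered points in $X$ without collisions. For $X=\CP^m$ with $m\ge2$, these invariants have been computed for at most two points.

We prove that the category of $F(\CP^m,n)$ is $mn/2+o(n)$ for every $m\ge 2$, and that it equals $(m-1)n+1$ for $n\le m+1$. The topological complexity lies between $(m-2)n$ and $mn+o(n)$. The lower bound on the category comes from the weights in the model of K\v r\'\i\v z and Totaro. The upper bound combines a vanishing theorem for a graph complex with the nilpotence theorem of stable homotopy theory.
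\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be the space of states of a mechanical system, assumed to be connected and homotopy equivalent to a finite complex. One may want to bring the system from any state to a fixed rest state, or to steer it between any two states. Unless $X$ is contractible, neither task can be carried out by a single continuous rule. The numbers of rules required are measured by the category of Lusternik and Schnirelmann, see \cite{CLOT}, and by Farber's topological complexity \cite{Fa}.

\begin{defn}
The \emph{sectional category} of a fibration is the least $k$ such that the base is a union of $k+1$ open sets, over each of which there is a section. The \emph{category} $\cat(X)$ is the sectional category of the based path fibration over $X$. The \emph{topological complexity} $\tc(X)$ is that of the free path fibration over $X\times X$. Both are normalized here to vanish on a point.
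\end{defn}

The states of $n$ labelled particles which move in $X$ and may not collide form the configuration space
\[
F(X,n)=\{(x_1,\dots,x_n)\in X^n \mid x_i\ne x_j \text{ if } i\ne j\}.
\]
For Euclidean spaces, its category was found by Roth \cite{Ro}, and its topological complexity by Farber, Yuzvinsky and Grant \cite{FY,FG}. Cohen and Farber \cite{CF} computed the topological complexity for orientable surfaces, including $\CP^1$. For two points in a higher projective space, Zapata \cite{Za} showed that $\cat F(\CP^m,2)=2m-1$ and $\tc(F(\CP^m,2))=4m-2$. He asked what happens for three or more points, in particular for the topological complexity. The rational cohomology for three points is described in \cite{AB}, but we know of no earlier determination of either invariant for $n\ge3$, or of its rate of growth. We determine the growth rate of the category for all $m\ge 2$, and its exact value for up to $m+1$ points.

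\begin{theo}
Let $m\ge2$. Then $\cat F(\CP^m,n)\ge mn/2$ for all $n$, and
\[
\cat F(\CP^m,n)=\begin{cases}
(m-1)n+1&\text{if $1\le n\le m+1$,}\\
mn/2+o(n)&\text{as $n\to\infty$.}
\end{cases}
\]
Moreover,
\[
2\Big\lfloor\frac{m-1}{2}\Big\rfloor n\ \le\ \tc(F(\CP^m,n))\ \le\ mn+o(n).
\]
\end{theo}

The results we quote are collected in \S\ref{sec:prelim}. The lower bound is proved in \S\ref{sec:lower} by counting weights, and the case $n\le m+1$ is treated in \S\ref{sec:few}. In \S\ref{sec:compress} we show that the map classifying the $n$ tautological line bundles compresses stably into a skeleton of dimension $(m-1)n+o(n)$. This is turned into the upper bound in \S\ref{sec:upper}. Topological complexity is the subject of \S\ref{sec:tc}. For that invariant we locate the growth rate within an interval of length $1$ ($m$ odd) or $2$ ($m$ even), and do not determine it exactly.

For $n=1$ and $n=2$ the theorem returns $\cat\CP^m=m$ and Zapata's formula. In those cases the configuration space has the homotopy type of a simply connected projective variety, and cup products meet the dimension bound. For large $n$ the corresponding elementary estimates are $\lfloor (m-1)/2\rfloor n$ and $(2m-1)n/2$, which differ by a factor of more than two.

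If collisions are allowed, the state space is $(\CP^m)^n$, with category $mn$ and topological complexity $2mn$. So in every dimension $m\ge2$, forbidding collisions asymptotically halves the category, and removes at least half of the topological complexity. A halving of topological complexity is known for surfaces of genus at least two \cite{CF}. There the homotopy dimension drops from $2n$ to $n+1$. No such explanation is available here, since $F(\CP^m,n)$ has homotopy dimension about $(2m-1)n$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $m\ge2$ is fixed, $M=\CP^m$, $F_k=F(M,k)$, and $F=F_n$. We put $P=\CP^\infty$, $T=(S^1)^n$, and $B=P^n=BT$, so that $F\subset M^n\subset B$. Let $\tF_k\subset (S^{2m+1})^k$ be the preimage of $F_k$, and write $\tF=\tF_n$.

\begin{lemma}\label{lem:FN}
For $k\ge1$, the projection $\tF_{k+1}\to\tF_k$ is a fibration with fiber
\[
Y_k\simeq\bigvee\nolimits_k S^{2m-1}\vee\bigvee\nolimits_{k-1}S^{2m},
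\]
and for $k\ge2$ it has a section. Put $Y_0=S^{2m+1}$. The space $F$ is simply connected, $\pi_2F\cong\pi_2B$, and
$\pi_iF\otimes\Q\cong\bigoplus_{k<n}\pi_iY_k\otimes\Q$ for $i\ge3$. If $n\ge2$, then $F$ has the homotopy type of a complex of dimension at most $(2m-1)n$.
\end{lemma}

\begin{proof}
By Fadell and Neuwirth \cite{FN}, $F_{k+1}\to F_k$ is a bundle whose fiber is the complement of $k$ points in $M$. This fiber is homotopy equivalent to $\CP^{m-1}\vee\bigvee_{k-1}S^{2m-1}$, which gives the bound on the dimension. The Hopf bundle is trivial over the spheres, and its fiber is null-homotopic in the total space $S^{2m-1}$ over $\CP^{m-1}$. Hence $Y_k\simeq S^{2m-1}\vee(S^1_+\wedge\bigvee_{k-1}S^{2m-1})$.

For $k\ge2$, a section appends to $(v_1,\dots,v_k)$ the normalization of $v_1+\epsilon v_2$, where $\epsilon$ is a sufficiently small positive continuous function. For $k=1$, base and fiber are odd spheres, so the rational connecting maps vanish. The statements on homotopy groups follow, as $\tF\to F$ is a principal $T$-bundle with $2$-connected total space.
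\end{proof}

Recall that $\cat(X)\le k$ if and only if the Ganea fibration $G_k(X)\to X$ has a section \cite{CLOT}. This is the fiberwise join of $k+1$ copies of the based path fibration. For lower bounds we use the easy half of the module description of rational category given by F\'elix, Halperin and Lemaire \cite{FHL}. The idea of applying it to the dual of the minimal model is also theirs. We refer to \cite{FHT} for Sullivan models and semifree modules.

\begin{lemma}\label{lem:depth}
Let $\Lambda W$ be the minimal model of a simply connected finite complex $X$, and let $N=\Lambda W\otimes V$ be a semifree module. If a nonzero class in $H(N)$ is represented in $\Lambda^{\ge\ell}W\otimes V$, then $\cat(X)\ge\ell$.
\end{lemma}

\begin{proof}
If $\cat(X)<\ell$, the map $\Lambda W\to\Lambda W/\Lambda^{\ge\ell}W$ is a map with a retraction followed by a quasi-isomorphism \cite[\S29]{FHT}. Tensoring with $N$ shows that $H(N)\to H(N/\Lambda^{\ge\ell}W\cdot N)$ is injective.
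\end{proof}

Let $A=H^*(M;\Q)=\Q[x]/(x^{m+1})$ and $\Delta_{ij}=\sum_{a=0}^m x_i^ax_j^{m-a}\in A^{\otimes n}$. By K\v r\'\i\v z \cite{Kr} and Totaro \cite{To}, a rational model $E_n$ of $F$ is obtained from $A^{\otimes n}$ by adjoining generators $G_{ij}=G_{ji}$ of degree $2m-1$, subject to
\[
(x_i-x_j)G_{ij}=0,\qquad G_{ij}G_{jk}+G_{jk}G_{ki}+G_{ki}G_{ij}=0,\qquad dG_{ij}=\Delta_{ij}.
\]
All graphs below have no loops or multiple edges and, unless stated otherwise, vertex set $\{1,\dots,n\}$. We write $\pi(g)$ for the set of components of $g$. Call $g$ \emph{admissible} if each vertex has at most one smaller neighbor. With $G_g$ the product of the $G_{ij}$ over the edges of $g$, one has
\begin{equation}\label{eq:basis}
E_n=\bigoplus_{g\text{ admissible}}A^{\otimes\pi(g)}\,G_g .
\end{equation}
Give $x_i$ \emph{weight} $1$ and $G_{ij}$ weight $m$; these are half the Hodge weights. The differential preserves weight. By \emph{bidegree} we mean the pair (degree, weight).

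For upper bounds we work with parametrized spectra \cite{MS}, and all constructions with them are derived. Over a given base, $\Sp$ is the constant sphere spectrum. For a map from a space $U$ to the base, $[U]$ denotes the spectrum whose fibers are $\Sigma^\infty_+$ of the homotopy fibers. Thus $[U]\wedge[U']$ is the spectrum of the homotopy fiber product. The map from $\Sp$ to the cofiber of $[U]\to\Sp$ is the \emph{stable Euler class} of $U$. The Euler class of a fiberwise join is the smash product of the Euler classes. We need the following criterion, in the form given by Klein and Williams \cite[\S3]{KW}.

\begin{proposition}\label{prop:euler}
A fibration with $r$-connected fibers, over a space homotopy equivalent to a complex of dimension at most $2r+1$, has a section if its stable Euler class vanishes.
\end{proposition}

Let $\MUb$ be the fiber of the unit map of the complex cobordism spectrum $MU$. An element of $\pi_dZ$ has \emph{Adams--Novikov filtration} at least $s$ if it lifts to $\pi_d(\MUb^{\wedge s}\wedge Z)$. Hopkins and Smith deduced the next result from the nilpotence theorem \cite{DHS}.

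\begin{proposition}\label{prop:HS}
There is an integer function $\nu(d)=o(d)$ with the following property. For every connective spectrum $Z$ of finite type, each element of $\pi_dZ$ of Adams--Novikov filtration at least $\nu(d)$ is zero.
\end{proposition}

See \cite[\S3]{Ma} and \cite[Appendix~B]{BHS} for this uniform version. It is enough to have it at each prime $p$ separately. Indeed, the fiber of the unit of $BP$ begins in dimension $2p-3$, so $p$-local elements of filtration greater than $d/(2p-3)$ always vanish.

\section{The lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For all $n\ge1$, we have $\cat F(\CP^m,n)\ge mn/2$.
\end{theorem}

\begin{proof}
We first build the minimal model of $F$, one point at a time and keeping track of weights. Put $S=\Q[x_1,\dots,x_n]$ and $E_k'=E_k\otimes\Q[x_{k+1},\dots,x_n]$, so that there are maps $S=E_0'\to E_1'\to\dots\to E'_n=E_n$. Start with $\cA_0=S$, and let $\cA_{k+1}=\cA_k\otimes\Lambda W_k$ be a bigraded minimal relative Sullivan model of $\cA_k\to E'_k\to E'_{k+1}$.

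By \eqref{eq:basis}, $E_{k+1}$ is semifree over $E_k$. The quotient $\Q\otimes_{E_k}E_{k+1}$ is $A\oplus\langle G_1,\dots,G_k\rangle$, with $xG_i=0$ and $dG_i=x^m$. For $k\ge1$ this $\Q[x]$-module is quasi-isomorphic to the sum of $\Q[x]/(x^m)$ and $k-1$ copies of $\Q$ in bidegree $(2m-1,m)$. Applying $\Q\otimes^L_{\Q[x]}-$ computes $H_k=H(\Lambda W_k)$. We find that $H_k$ has a basis consisting of $1$ and of elements, which we call \emph{letters}, with the following bidegrees:
\begin{equation}\label{eq:letters}
\begin{aligned}
k\ge1:&\quad k\text{ letters in }(2m-1,m)\text{ and }k-1\text{ letters in }(2m,m+1);\\
k=0:&\quad \text{one letter in }(2m+1,m+1).
\end{aligned}
\end{equation}
For degree reasons, $\Lambda W_k$ is the minimal model of a wedge of spheres, namely $Y_k$. Its generators have positive weight. The algebra $\cA=\cA_n$ is a Sullivan model of $F$. By Lemma \ref{lem:FN}, it has exactly $\operatorname{rank}\pi_iF$ generators in degree $i$. Hence it is minimal.

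Next we construct a module. Let $\Omega_k=\cA_{k+1}\otimes V_k$ be a bigraded minimal semifree resolution of the $\cA_{k+1}$-module $\Hom_{\cA_k}(\cA_{k+1},\cA_k)$. As an $\cA_k$-module, $\cA_{k+1}$ is homotopy equivalent to a finitely generated semifree module $\cA_k\otimes H_k$. So $V_k$ is bounded below and of finite type, and
\begin{equation}\label{eq:perfect}
L\otimes_{\cA_k}\Omega_k\longrightarrow\Hom_{\cA_k}(\cA_{k+1},L)
\end{equation}
is a quasi-isomorphism for every $\cA_k$-module $L$. By induction, the module
\begin{equation}\label{eq:N}
N=\Omega_0\otimes_{\cA_1}\Omega_1\otimes_{\cA_2}\cdots\otimes_{\cA_{n-1}}\Omega_{n-1}
=S\otimes\bigotimes_{k=0}^{n-1}(\Lambda W_k\otimes V_k)
\end{equation}
is a semifree $\cA$-resolution of $\Hom_S(\cA,S)$. The local cohomology of $S$ at the origin is the graded dual $S^\vee$, shifted so that its socle has bidegree $(-n,-n)$. Since $E_n$ is finite-dimensional, local duality gives
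\begin{equation}\label{eq:localdual}
N\simeq\RHom_S(E_n,S)\simeq E_n^\vee\ \text{ shifted by }(-n,-n)
\end{equation}
as $S$-modules. In particular, the dual of $1\in E_n$ is a nonzero class $\omega\in H(N)$ of bidegree $(-n,-n)$.

Grade $N$ by \emph{length}, the word length in the generators of $\cA$. The differential raises length. Let $d'$ be the part which raises it by exactly one, and define $d'_k$ in the same way on the complex $\Lambda W_k\otimes V_k=\Q\otimes_{\cA_k}\Omega_k$. By \eqref{eq:perfect}, this last complex is a minimal resolution of $(\Lambda W_k)^\vee$.

The homotopy Lie algebra of a wedge of spheres is free. So the projection $\Lambda W_k\to H_k$, which kills all words of length at least two, is a quasi-isomorphism both for the differential and for its quadratic part. After base change along this projection, the differential of $\Lambda W_k\otimes V_k$ and $d'_k$ become equal. It follows that
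\[
H(\Lambda W_k\otimes V_k,d_k')\cong H(H_k\otimes V_k)\cong H_k^\vee,
\]
where the first isomorphism preserves length and the second is $H_k$-linear. The element $1^\vee\in H_k^\vee$ is the product of a letter with its dual. Therefore it has length one.

Now consider a monomial in \eqref{eq:N} whose successive factors have weights $w_{-1},w_0,\dots,w_{n-1}$. Each $d'_k$ preserves these weights. Every other term of $d'$ moves a positive amount of weight from one factor to earlier factors, and so increases $\sum(n-k)w_k$. Filtering by this sum, we see that $H(N,d')$ is a subquotient of
\[
S\otimes H_0^\vee\otimes\dots\otimes H_{n-1}^\vee,
\]
compatibly with bidegree and length.

Take a basis element $x^\alpha\otimes e_0^\vee\otimes\dots\otimes e_{n-1}^\vee$ of bidegree $(-n,-n)$. Let $a$, $b$, $c$ be the numbers of $e_k$ which are letters of degree $2m-1$, $2m$, $2m+1$, respectively. By \eqref{eq:letters},
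\begin{align*}
2|\alpha|-(2m-1)a-2mb-(2m+1)c&=-n,\\
|\alpha|-ma-(m+1)b-(m+1)c&=-n.
\end{align*}
Subtracting twice the second equation from the first gives $a+2b+c=n$. The remaining $n-a-b-c$ factors equal $1^\vee$, so the length of our element is at least
\[
|\alpha|+n-a-b-c=(m-1)a+mb+mc\ \ge\ \frac m2(a+2b+c)=\frac{mn}{2}.
\]

Thus $H(N,d')$ vanishes in bidegree $(-n,-n)$ in all lengths below $mn/2$. If a representative of $\omega$ has its shortest component in such a length, that component is a $d'$-boundary, and can be removed by subtracting a boundary. Hence $\omega$ has a representative of length at least $mn/2$, and Lemma \ref{lem:depth} applies.
\end{proof}

\begin{remark}\label{rem:powers}
The class $\omega^{\otimes r}\in H(N^{\otimes r})$ shows in the same way that $\cat(F^r)\ge rmn/2$.
\end{remark}

\section{Few points}\label{sec:few}

\begin{theorem}\label{thm:few}
For $1\le n\le m+1$, we have $\cat F(\CP^m,n)=(m-1)n+1$.
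\end{theorem}

\begin{proof}
We may assume $n\ge2$. Put $k=(m-1)n+1$ and fix $p\in M$. Let $U\subset M^n$ be the open set of tuples with at most one coordinate equal to $p$. Since $M\smallsetminus p\simeq\CP^{m-1}$, the space $U$ is homotopy equivalent to the union of those product cells of $M^n$ which have at most one factor of dimension $2m$. This complex is simply connected of dimension $2k$, so $\cat(U)\le k$.

The complement of $F$ in $U$ has codimension $2m$, so $\Omega F\to\Omega U$ is $(2m-2)$-connected. Joining with a connected space raises the connectivity of a map by two. Hence $G_k(F)\to G_k(U)|_F$ is $(2k+2m-2)$-connected. As $n\le2m$, we have $(2m-1)n\le 2k+2m-2$. By Lemma \ref{lem:FN}, a section of $G_k(U)|_F$ lifts to $G_k(F)$, and $\cat(F)\le k$.

For the opposite inequality, form the complex of $S$-modules
\[
C=\bigoplus_{g\text{ admissible}}S/(x_i-x_j\mid ij\in g),
\]
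whose differential adds an edge, by the signed sum of the quotient maps. Multiplication by $\Delta_{ij}$ is the transpose of restriction to the diagonal. So by \eqref{eq:basis} and Poincar\'e duality, $E_n^\vee$ is, up to a shift, the quotient of $C$ by the elements $x_i^{m+1}$. The dual of $1$ corresponds to $x_1^m\cdots x_n^m$ in the summand of the empty graph. The polynomial
\[
f=x_1^mx_2^{m-1}\cdots x_n^{m-n+1}\prod_{i<j}(x_j-x_i)
\]
has degree $mn$, is a cocycle of $C$, and reduces to $x_1^m\cdots x_n^m$.

Each summand of $C$ is resolved by a Koszul complex on at most $n-1$ linear forms. Iterated mapping cones give a finite free resolution $C'\to C$ whose generators have polynomial degree at most $n-1$. The class of $f$ is therefore represented in $C'$ with coefficients of degree at least $mn-(n-1)=k$. By \eqref{eq:localdual}, the map $C'\to E_n^\vee$ lifts, up to shift, to an $S$-linear chain map $C'\to N$. This represents $\omega$ in length at least $k$, and Lemma \ref{lem:depth} gives $\cat(F)\ge k$.
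\end{proof}

\section{Stable compression}\label{sec:compress}

Let $B^{(2q)}$ be the $2q$-skeleton of $B=P^n$, and let $\cB_q=[B^{(2q)}]$, a spectrum over $B$. We use the same symbol for its restriction to $F$.

\begin{theorem}\label{thm:compress}
There are integers $q=(m-1)n/2+o(n)$ such that the map $\cB_q\to\Sp$ has a right inverse over $F$.
\end{theorem}

The proof rests on two lemmas. The first concerns a variant of the graph complex of Bendersky and Gitler \cite{BG}. Fix $y,e\ge0$. Consider graphs in which $y$ components are \emph{marked}, and each component $b$ has an integer label $i_b\ge0$, with $\sum i_b=e$. Let $C^*(y,e)$ be the free abelian group on these, graded by the number of edges. The differential adds an edge in all possible ways. When two components are joined, their labels are added and the union is marked if one of them was. The term is zero if both were marked. Signs are fixed by treating edges and marks as anticommuting symbols.

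\begin{lemma}\label{lem:graph}
If $H^j(C^*(y,e)\otimes\Bbbk)\ne0$ for a field $\Bbbk$, then
\[
j\ \ge\ n-y-\min\{e+1,\ 2(n+e)^{2/3}\}.
\]
\end{lemma}

\begin{proof}
Assign to a component $b$ the vector $(|b|,i_b,1)$ if it is marked and $(|b|,i_b,0)$ if it is not. Filter the complex by the sum of the Euclidean norms of these vectors. By the triangle inequality the differential does not increase this sum. The associated graded differential joins two components only when both are unmarked and have the same \emph{slope} $i_b/|b|$.

The associated graded complex is thus a direct sum. In each summand the marked components and their labels are fixed, and so is the slope at each remaining vertex. Such a summand is a tensor product. A marked component $b$ contributes the complex of connected graphs on $b$, which begins in degree $|b|-1$. A slope with denominator $s$ in lowest terms and vertex set $V$ contributes the complex of graphs on $V$ in which every component has size divisible by $s$.

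We claim that the latter complex has no cohomology below degree $|V|-1$; compare \cite{CHR}. Fix $v\in V$ and filter by the number of edges not containing $v$. The graded pieces are indexed by graphs $g'$ on $V\smallsetminus v$. If some component of $g'$ has size divisible by $s$, the edges from $v$ to that component are unconstrained, and the piece is acyclic. Otherwise $v$ must be joined to every component of $g'$, so all graphs in the piece are connected. This proves the claim.

It follows that $j\ge n-y-u$, where $u$ is the number of slopes in some summand. At most one slope is zero, so $u\le e+1$. Choosing one component of each slope gives $u$ distinct pairs $(|b|,i_b)$. For any $\lambda\ge1$, at most $\lambda^2$ of them satisfy $|b|+i_b\le\lambda$, and at most $(n+e)/\lambda$ do not. Take $\lambda=(n+e)^{1/3}$.
\end{proof}

\begin{lemma}\label{lem:AN}
Let $Z$ be a spectrum with a finite increasing filtration $Z^{(r)}$, $r\in\Z$. Suppose that the $r$-th layer is bounded below and of finite type, with cells only in dimensions congruent to $r$ modulo $2$. Suppose that, in the integral homology spectral sequence, $E^2_r$ vanishes in total degrees $\le0$ for all $r<s$. Then the image of $\pi_0Z^{(0)}\to\pi_0Z$ has Adams--Novikov filtration at least $s$.
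\end{lemma}

\begin{proof}
The Atiyah--Hirzebruch spectral sequence of each layer collapses. So the $E^1$-complex for $MU$ has a filtration whose associated graded is the integral $E^1$-complex tensored with $MU_*$. Hence the same vanishing holds for $MU$. Let $r<s$. The spectral sequences of $Z^{(r+1)}$ and $Z$ have the same $E^2$-terms in filtrations $\le r$. Therefore $MU_dZ^{(r)}\to MU_dZ^{(r+1)}$ is zero for $d\le0$.

For $0\le r<s$, the spectrum $\MUb^{\wedge r}$ is connective with free $MU$-homology, so
\[
MU_0(\MUb^{\wedge r}\wedge Z^{(r)})\longrightarrow MU_0(\MUb^{\wedge r}\wedge Z^{(r+1)})
\]
is zero as well. Thus every element of $\pi_0(\MUb^{\wedge r}\wedge Z^{(r)})$, once mapped to $Z^{(r+1)}$, lifts to $\MUb^{\wedge (r+1)}\wedge Z^{(r+1)}$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compress}]
By the Euler sequence, the tangent bundle of $M^n$ extends to a virtual complex bundle $\tau$ on $B$, of real rank $2mn$. For a spectrum $\cE$ over $B$ and $U\subset B$, let $H(U;\cE)$ be the homology spectrum of $U$ with coefficients in $\Sp^{-\tau}\wedge\cE$. Twisted Poincar\'e--Lefschetz duality \cite[Chs.~18--19]{MS} identifies the spectrum of sections of $\cE$ over $F$ with
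\[
Z(\cE)=H(M^n,M^n\smallsetminus F;\cE),
\]
naturally in $\cE$. The identity of $\Sp$ corresponds to a class $1\in\pi_0Z(\Sp)$ which comes from $\pi_0H(M^n;\Sp)$. Let $\overline{\cB}_q$ be the cofiber of $\cB_q\to\Sp$. We must show that $1$ maps to zero in $\pi_0Z(\overline{\cB}_q)$.

For a graph $g$ and $J\subset\pi(g)$, let $\Delta(g,J)\subset B$ consist of the tuples which are constant on each component of $g$, with value in $M$ on the components in $J$. So $\Delta(g,J)\cong M^J\times P^{\pi(g)\smallsetminus J}$. By Mayer--Vietoris, $Z(\cE)$ is the total cofiber of the cube $g\mapsto H(\Delta(g,\pi(g));\cE)$. As in Goodwillie calculus \cite{Go}, we approximate the terms of this cube by
\[
Z_y(g;\cE)=\holim_{J\subset\pi(g),\ |J|<y}H(\Delta(g,J);\cE).
\]
If $g'\subset g$ and $J\subset\pi(g)$ is the image of $J'\subset\pi(g')$, then $|J|\le|J'|$ and $\Delta(g,J)\subset\Delta(g',J')$. So these spectra again form a cube. Its total cofibers form a tower
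\[
Z(\cE)=Z_{n+1}(\cE)\to Z_n(\cE)\to\dots\to Z_0(\cE)=0 .
\]

Let $L_y(\cE)$ be the fiber of $Z_{y+1}(\cE)\to Z_y(\cE)$. It is the total cofiber of the cube
\[
L_y(g;\cE)=\bigvee_{|J|=y}\Sigma^{-y}H\bigl((P,M)^J\times P^{\pi(g)\smallsetminus J};\cE\bigr).
\]
For $g'\subset g$, the map from the summand $J$ to the summand $J'$ is induced by the diagonal when $J'$ maps bijectively to $J$, and is null otherwise. We have $H^*(P)=\Z[t]$ and $H^*(P,M)=t^{m+1}\Z[t]$. So, by the Thom isomorphism, filtering $L_y(\Sp)$ by the number of edges gives a homology spectral sequence whose $E^1$-complex is the sum over $e$ of the duals of $C^*(y,e)$. A graph with $j$ edges lies in total degree
\begin{equation}\label{eq:degree}
j+2e+(2m+1)y-2mn .
\end{equation}

First we show that the upper layers are highly connected. By Lemma \ref{lem:graph}, only terms with $j\ge n-y-e-1$ survive to $E^2$. So $L_y(\Sp)$ has no homology below degree $2my+n-1-2mn$. Now $L_y(\cE)$ is the homology of $B$ with coefficients in $\cL_y\wedge\cE$, for a spectrum $\cL_y$ over $B$ with bounded below fiber. Since $B$ is simply connected, the lowest homology group of this fiber is that of $L_y(\Sp)$. The fiber of $\overline{\cB}_q$ begins in dimension $2q+2$. Hence $L_y(\overline{\cB}_q)$ has no homotopy below degree $2q+1+n-2m(n-y)$. Applying this to $y,y+1,\dots,n$, we conclude that
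\begin{equation}\label{eq:inj}
\pi_0Z(\overline{\cB}_q)\to\pi_0Z_y(\overline{\cB}_q)\ \text{ is injective if }\ 2q\ge2m(n-y)-n .
\end{equation}

Next we show that $1$ vanishes in the lower half of the tower. With $\nu$ as in Proposition \ref{prop:HS} and $n$ large, put
\[
s=\nu(2mn),\qquad u=2\bigl((m+1)n\bigr)^{2/3},\qquad y=\Bigl\lfloor\frac{n-s-u}{2}\Bigr\rfloor=\frac n2-o(n).
\]
The spectrum $Z_y(\Sp)$ has an increasing filtration by the number $j$ of edges. It has a compatible decreasing filtration by the fibers of the maps to $Z_{y'}(\Sp)$, for $0\le y'<y$. Let $Z^{(r)}$ be the associated total filtration, indexed by $r=j-y'$. Its $r$-th layer is the wedge of the spectra $\Sigma^jL_{y'}(g;\Sp)$, where $g$ has $j$ edges and $j-y'=r$. By \eqref{eq:degree}, the cells of this layer have dimension congruent to $r$ modulo $2$, and at least $-2mn$. The class $1$ comes from the empty graph, and hence from $\pi_0Z^{(0)}$.

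Filter the $E^1$-complex of $Z^{(r)}$ by $y'$. The associated graded is the sum of the duals of the complexes $C^*(y',e)$. In total degrees $\le0$ we have $e\le mn$, by \eqref{eq:degree}. So Lemma \ref{lem:graph} allows homology in these degrees only when
\[
r=j-y'\ge n-2y'-u>s .
\]
By Lemma \ref{lem:AN}, the image of $1$ in $\pi_0Z_y(\Sp)$ has Adams--Novikov filtration at least $s$. Proposition \ref{prop:HS}, applied to $\Sigma^{2mn}Z_y(\Sp)$, shows that this image is zero.

Finally, take $q=\lceil m(n-y)-n/2\rceil=(m-1)n/2+o(n)$. The image of $1$ in $\pi_0Z_y(\overline{\cB}_q)$ is zero by naturality. By \eqref{eq:inj}, so is its image in $\pi_0Z(\overline{\cB}_q)$.
\end{proof}

\section{The upper bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
As $n\to\infty$, we have $\cat F(\CP^m,n)\le mn/2+o(n)$.
\end{theorem}

We assume $n\ge3$ and work with spectra over $F$. Let $\cR=[\mathrm{pt}]$. Maps $\Sigma^d\cR\to\cE$ correspond to elements of $\pi_d$ of the fiber of $\cE$. Call a spectrum \emph{free} if it is a finite wedge of spectra $\Sigma^d\cR$, and call the numbers $d$ its \emph{degrees}. A \emph{resolution} of $\cE$ of length $\ell$ is a filtration
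\[
0=\cE_{-1}\to\cE_0\to\dots\to\cE_\ell=\cE
\]
with free layers $\gr_w\cE=\cE_w/\cE_{w-1}$. We set $\cE_w=\cE$ for $w>\ell$. The resolution is \emph{exact} if each map $\cE/\cE_{w-1}\to\cE/\cE_w$, $w\ge0$, is zero on the homotopy groups of the fibers. These are Adams resolutions in the sense of Christensen \cite{Ch}, and the next lemma is a form of the usual comparison theorem.

\begin{lemma}\label{lem:glue}
Let $\cL\to\cE\to\cE'$ be a cofiber sequence. If $\cL$ has an exact resolution and $\cE'$ has a resolution, then $\cE$ has a resolution with $\gr_w\cE\simeq\gr_w\cL\vee\gr_{w-1}\cE'$.
\end{lemma}

\begin{proof}
We lift the connecting map $\cE'\to\Sigma\cL$ to compatible maps $\cE'_w\to\Sigma\cL_w$. Given the lift on $\cE'_{w-1}$, the obstruction to extending it is the composite
\[
\gr_w\cE'\to\Sigma(\cL/\cL_{w-1})\to\Sigma(\cL/\cL_w),
\]
which is null by freeness and exactness. Let $\cE_w$ be the fiber of $\cE'_{w-1}\to\Sigma\cL_{w-1}\to\Sigma\cL_w$. The layers split as stated because $\gr_{w-1}\cL\to\gr_w\cL$ is null.
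\end{proof}

Let $\tF'_k$ be a fiber of $\tF_k\to\tF_2$, let $\tF'=\tF'_n$, and put $\cK=[\tF']$.

\begin{lemma}\label{lem:K}
The spectrum $\cK$ has an exact resolution of length $n-2$ in which $\gr_w\cK$ has degrees at most $2mw$.
\end{lemma}

\begin{proof}
We first construct such a resolution of $\Sp$ over $\tF'$. For $2\le k<n$, the section of Lemma \ref{lem:FN} defines a two-step filtration $[\tF'_k]\to\Sp$ over $\tF'_{k+1}$, with steps numbered $0$ and $1$. Pull these filtrations back to $\tF'$ and take their smash product.

The layers are computed by induction on $k$. The spectrum $[\mathrm{pt}]$ over $\tF'_k$ pulls back to $[Y_k]$ over $\tF'_{k+1}$. Smashing $[Y_k]$ with the $k$-th filtration gives $[\mathrm{pt}]\to[Y_k]$. The cofiber of this map is free with degrees $2m-1$ and $2m$, because $Y_k$ is a wedge of spheres of these dimensions. So the $w$-th layer of the smash product is free, with degrees at most $2mw$.

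On a fiber, the $k$-th filtration is the split map $\Sigma^\infty_+\Omega Y_k\to S^0$. It is thus the wedge of the constant filtration of $S^0$ and a filtration of the form $Z\to0$. The smash product of $Z\to0$ with any filtered spectrum has null transition maps. So on a fiber our filtration is the wedge of the constant filtration of $S^0$ and one with null transition maps. Consequently the maps $\Sp/\Sp_{w-1}\to\Sp/\Sp_w$ are null-homotopic on fibers.

Now push forward along $\tF'\to F$. This gives a resolution of $\cK$ with the required degrees. The fiber of a pushforward is the homology of the homotopy fiber $\Phi$ of $\tF'\to F$, with coefficients pulled back along $\Phi\to\tF'$. If this last map is null-homotopic, the effect on fibers is to smash with $\Phi_+$, and exactness follows.

The space $\tF'$ is the homotopy fiber of $F\to F_2\times P^{n-2}$, so $\Phi\simeq\Omega(F_2\times P^{n-2})$. It suffices to find a homotopy right inverse of $\Omega F\to\Phi$. A basis of $\pi_2F$ gives $n$ maps $S^1\to\Omega F$, and the section $\tF_2\to\tF$ gives a map $\Omega\tF_2\to\Omega F$. Multiply these to obtain $T\times\Omega\tF_2\to\Omega F$. The composite to $\Phi$ is an isomorphism on homotopy groups, as required.
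\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take $q$ as in Theorem \ref{thm:compress}, and let $\cD$ be the fiberwise Spanier--Whitehead dual of $\cB_q$. Then $\Sp$ is a retract of $\cD$.

The skeleta of $B$ filter $\cB_q$, and over $F$ the $i$-th layer is a finite wedge of copies of $\Sigma^{2i}[\tF]$. Since $\tF\to F$ is a principal $T$-bundle, the dual of $[\tF]$ is $\Sigma^{-n}[\tF]$. So $\cD$ has an increasing filtration whose $i$-th layer, for $0\le i\le q$, is a wedge of copies of $\Sigma^{2i-2q-n}[\tF]$.

The space $F_2$ is homotopy equivalent to the flag manifold of pairs of orthogonal lines, which has cells in dimensions $0,2,\dots,4m-2$. Let $F'$ be the fiber of $F\to F_2$. Then $\Sp=[F]$ has a filtration whose $i$-th layer, for $0\le i\le 2m-1$, is a wedge of copies of $\Sigma^{2i}[F']$. The preimage of $F'$ in $\tF$ is $(S^1)^2\times\tF'$, and it maps to $F$ through $\tF'$. Hence
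\[
[\tF]\wedge[F']\simeq\cK\vee\Sigma\cK\vee\Sigma\cK\vee\Sigma^2\cK .
\]
The smash product of the two filtrations is therefore a filtration of $\cD$ whose $i$-th layer, for $0\le i\le q+2m-1$, is a finite wedge of spectra $\Sigma^d\cK$ with $d\le2i-2q-n+2$.

Each layer has an exact resolution by Lemma \ref{lem:K}. Apply Lemma \ref{lem:glue} repeatedly, starting from the top layer. We obtain a resolution of $\cD$ of length $q+n+2m-3$, in which $\gr_w\cD$ has degrees at most
\[
\max_{0\le i\le w}\bigl(2i-2q-n+2+2m(w-i)\bigr)=2mw-2q-n+2 .
\]
These degrees are negative for $w<w_1=\lceil(2q+n-2)/2m\rceil$. As the fiber of $\Sp$ is connective, every map $\cD_{w_1-1}\to\Sp$ is null. So $\Sp$ is a retract of $\cD/\cD_{w_1-1}$. This quotient has at most $k+1$ free layers, where
\[
k=\max\{q+n+2m-3-w_1,\ \lceil mn/2\rceil\}.
\]
Since $q=(m-1)n/2+o(n)$ and $w_1=n/2+o(n)$, we have $k=mn/2+o(n)$.

Let $\eta\colon\Sp\to\overline{\cR}$ be the stable Euler class of the based path fibration. It is null on fibers, so its smash product with any free spectrum is null. By induction on the number of layers, $\eta^{\wedge(k+1)}$ becomes null after smashing with $\cD/\cD_{w_1-1}$. Passing to the retract $\Sp$ gives $\eta^{\wedge(k+1)}=0$.

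This is the stable Euler class of $G_k(F)\to F$. The fiber of that fibration is a join of $k+1$ connected spaces, so it is $2k$-connected. Since $\dim F=2mn\le4k$, Proposition \ref{prop:euler} provides a section. Hence $\cat(F)\le k$.
\end{proof}

\begin{remark}
For fixed $m$, the proof bounds the error term by a constant multiple of $n^{2/3}+\nu(2mn)$.
\end{remark}

\section{Topological complexity}\label{sec:tc}

For $r\ge2$, let $\tc_r(X)$ be the sectional category of the fibration over $X^r$ which evaluates a free path at $r$ fixed times. Thus $\tc_2=\tc$.

\begin{theorem}\label{thm:tc}
For fixed $m\ge2$ and $r\ge2$, we have
\begin{align*}
2\lfloor (m-1)/2\rfloor\, n&\le\tc(F(\CP^m,n))\le mn+o(n),\\
(r-1)mn/2&\le\tc_r(F(\CP^m,n))\le rmn/2+o(n).
\end{align*}
\end{theorem}

\begin{proof}
By \cite[Cor.~3.3]{BGRT} and the product inequality for category,
\[
\cat(F^{r-1})\le\tc_r(F)\le\cat(F^r)\le r\cat(F).
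\]
Together with Remark \ref{rem:powers} and Theorem \ref{thm:upper}, this gives every assertion except the first lower bound.

For that bound, let $I\subset A^{\otimes n}$ be the ideal generated by the classes $\Delta_{ij}$. Cohen and Farber \cite[\S2]{CF} deduce from Totaro's theorem that $\tc(F)$ is at least the zero-divisor cup length of any quotient of $A^{\otimes n}/I$. Put $a=\lfloor(m-1)/2\rfloor$. Since $2a<m$, each monomial of $\Delta_{ij}$ is divisible by $x_i^{a+1}$ or $x_j^{a+1}$. So $(\Q[x]/(x^{a+1}))^{\otimes n}$ is such a quotient. In its tensor square,
\[
\prod_{i=1}^n(x_i\otimes1-1\otimes x_i)^{2a}=\pm\binom{2a}{a}^{n}(x_1\cdots x_n)^a\otimes(x_1\cdots x_n)^a\ne0 .
\]
Hence $\tc(F)\ge2an$.
\end{proof}

Theorems \ref{thm:lower}, \ref{thm:few}, \ref{thm:upper} and \ref{thm:tc} together prove the theorem of the introduction.

\begin{remark}
We do not know whether $\tc(F(\CP^m,n))/n$ tends to $m$ in general. Theorem \ref{thm:tc} shows that, as $n\to\infty$, all limit points of the ratio $\tc(F(\CP^m,n))/\tc((\CP^m)^n)$ lie between $\frac12-\frac1m$ and $\frac12$.
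\end{remark}

\end{document}
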